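\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\prooft}[1]{\noindent$\blacksquare$ \textbf{Proof of Theorem \ref{#1}:}\\}
\newcommand{\proofp}[1]{\noindent$\Box$ \textbf{Proof of Proposition \ref{#1}:}\\}
\newcommand{\proofl}[1]{\noindent$\vartriangle$ \textbf{Proof of Lemma \ref{#1}:}\\}
\newcommand{\cqfdt}{\hfill$\blacksquare$\medskip}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\cq}{\hfill$\vartriangle$\medskip}
\newcommand{\step}[1]{$\centerdot$ \emph{#1}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{Gr_{res}^{0}}
\newcommand{\M}{\mathcal{M}_{k}}
\newcommand{\W}{\mathcal{W}_{k}}
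\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hm}{\mathcal{H}_{m}}
\newcommand{\OC}{\mathcal{O}^{\C}}
\newcommand{\GC}{G^{\C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gm}{\mathrm{g}}

\begin{document}

\title{Hyperk\"ahler reduction and the restricted Grassmannian:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of A.\,B.~Tumpach. The theorem
says that a certain hyperk\"ahler quotient of a non-reflexive Banach space is a
strong hyperk\"ahler Hilbert manifold. It identifies this manifold, according to
the complex structure, with the cotangent bundle or with the complexification of
a component of the restricted Grassmannian, and it gives the K\"ahler potentials.
We solve the moment map equations in closed form, by one computation valid for the
three complex structures. The functional analysis then comes down to the fact that
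a product of two Hilbert--Schmidt operators is of trace class. We use neither a
general theory of Banach reduction nor prequantization, and the potentials are
obtained with no integrality condition on the level.

\begin{center}\textbf{R\'esum\'e}\end{center}
Nous donnons une preuve courte du th\'eor\`eme de A.\,B.~Tumpach qui r\'ealise le
fibr\'e cotangent et la complexifi\'ee d'une composante de la grassmannienne
restreinte comme un m\^eme quotient hyperk\"ahl\'erien. Un seul calcul r\'esout
les \'equations du moment pour les trois structures complexes. Les potentiels
k\"ahl\'eriens s'en d\'eduisent sans condition d'int\'egralit\'e.
\end{abstract}

\tableofcontents

\section{Introduction}

The restricted Grassmannian $Gr_{res}$ of a polarized Hilbert space is an
infinite-dimensional Hermitian symmetric space, familiar from the theory of loop
groups \cite{PS}. Finite-dimensional Grassmannians have hyperk\"ahler cotangent
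bundles, and this paper is about the proof that $Gr_{res}$ has one too.

By a \emph{strong hyperk\"ahler manifold} we mean a Hilbert manifold with a smooth
Riemannian metric $\gm$ defining the topology of the tangent spaces, and with three
orthogonal complex structures $I_1$, $I_2$, $I_3=I_1I_2$. Each $I_j$ is required to
admit holomorphic charts, and each form $\omega_j=\gm(I_j\cdot,\cdot)$ to be closed.
Such a metric has a Levi-Civita connection, and the $I_j$ are parallel by the same
computation as in finite dimension.

The hyperk\"ahler metric of the cotangent bundle of a projective space is due to
E.~Calabi \cite{Cal}. U.~Lindstr\"om and M.~Ro\v{c}ek \cite{LR} treated
Grassmannians by the quotient construction, which was developed in \cite{HKLR}.
O.~Biquard and P.~Gauduchon \cite{BG1,BG3} expressed the potentials in terms of
the curvature, for the cotangent bundles and the complexifications of Hermitian
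symmetric spaces.

In \cite{Tum1}, A.\,B.~Tumpach introduced a flat weak hyperk\"ahler Banach space
$T\M$, with $k\in\R^*$, an action on it of a Banach Lie group $G$, and a level set
$\W$ of the moment map. The definitions are recalled in Subsection~\ref{flat}. Her
main theorem has three parts, all of which are proved below.
\begin{itemize}
\item[(a)] $\W$ is a submanifold, and $\W/G$ is a strong hyperk\"ahler Hilbert
manifold (Theorem~\ref{main}).
\item[(b)] For $I_1$, this manifold is the cotangent bundle of the component $\Gr$.
For $I_3$, it is the complexified orbit of $\Gr$. In each case it is the quotient
of the stable manifold by $\GC$ (Theorems~\ref{cot} and~\ref{orb}).
\item[(c)] The K\"ahler potentials are explicit functions of the curvature of
$\Gr$, or of the characteristic angles of a pair of subspaces
(Theorems~\ref{curv} and~\ref{angles}).
\end{itemize}
The proof in \cite{Tum1} first builds a theory of K\"ahler quotients and stable
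manifolds in the Banach setting. Its hypotheses are then checked by computing two
orthogonal projections as block matrices. The structures $I_1$ and $I_3$ are treated
by separate arguments, and the potential for $I_1$ comes from prequantization,
under the assumption that $k^2/2$ is an integer.

A second construction of the metrics, for all Hermitian symmetric affine coadjoint
orbits of compact type, is given in \cite{Tum3}. It rests on Mostow's decomposition
and on strongly orthogonal roots, and does not go through the quotient.
R.~Bielawski \cite{Bie} has a concise general theorem on Banach hyperk\"ahler
quotients. It assumes properness and the splitting of the tangent spaces along the
orbits, and it yields a weak structure. J.~Lackman \cite{Lac1,Lac2} has given simple
descriptions of Calabi's metric in terms of idempotents of rank one, in finite
dimension.

Our proof reverses the order of \cite{Tum1}: we solve the equations first and read
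the manifold structure from the solution. For each $I_j$, a linear change of
variables brings the equations of $\W$ to the form
$$
b^*a=\lambda,\qquad a^*a-b^*b=c .
$$
The first equation is solved by a triangular substitution, and the second is a
quadratic equation along each complex orbit. This gives the submanifold, the
quotient, both identifications and the integrability of the $I_j$ together. The
difficulty caused by the weak metric is removed by one observation: a
Hilbert--Schmidt vector which is horizontal satisfies the trace class condition
automatically. Hence the ordinary projection theorem in Hilbert space provides
the required complement, and shows that the reduced metric is strong. The
potentials are found by pulling back a single $1$-form.

Several ingredients are borrowed. Our frames are the admissible bases of \cite{PS}.
The triangular coordinates are the usual ones on a twisted cotangent bundle (see
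for instance \cite{Has}). The quadratic equation goes back to \cite{LR} (see the
account in \cite[\S2.2]{EFGNO}), and it is used for $I_1$ in
\cite[Proposition~4.2]{Tum1}. The variables $x\pm X$ appear in
\cite[Section~5]{Tum1}. The general shape of the potential of a quotient is that of
\cite{HKLR} and \cite{BG1}. Our contribution is the uniform use of these tools to
construct the quotient, the observation on horizontal vectors, and the direct
verification of the potentials. No result of \cite{Tum1} is used. Its general
theorems on Banach reduction are not needed and are not reproved.

The paper is organized as follows. Section~\ref{back} sets up the notation and the
three systems of variables. Section~\ref{quot} constructs the quotient and its
potentials. Sections~\ref{scot} and~\ref{sorb} state the outcome on the cotangent
bundle and on the complexified orbit.

\section{Background on the restricted Grassmannian and on the space $T\M$}\label{back}

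\subsection{Notation}

Let $H=H_+\oplus H_-$ be a separable complex Hilbert space, split into two orthogonal
infinite-dimensional closed subspaces. We write $p_\pm$ for the orthogonal
projections, $\iota:H_+\to H$ for the inclusion, and $\Pi_P$ for the orthogonal
projection onto a closed subspace $P$. An operator defined on $P$ is extended by
zero on $P^\perp$. Scalars stand for multiples of the identity, and
$|a|=(a^*a)^{1/2}$. The trace class and Hilbert--Schmidt operators are denoted by
$L^1$ and $L^2$. Set
$$
E=\{Z\in L^2(H_+,H)\ |\ p_+Z\in L^1(H_+)\},\qquad
\|Z\|_E=\|p_+Z\|_1+\|p_-Z\|_2 .
$$

Let $\GC$ be the group of invertible elements of $1+L^1(H_+)$, and $G$ its subgroup
of unitary elements. The Lie algebra $\g$ of $G$ consists of the skew-Hermitian
trace class operators. Since $L^1(H_+)=\g\oplus i\g$, the logarithm chart shows that
$G$ is a submanifold of $\GC$. Submanifolds are always understood to have
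complemented tangent spaces.

The spectrum of an element of the Banach algebra $\C\oplus L^1(H_+)$ is its spectrum
as an operator. By the holomorphic functional calculus in this algebra, for $r>0$
the square root maps the positive invertible elements of $r+L^1$ smoothly into
$\sqrt r+L^1$. The Fredholm determinant is a holomorphic character of $\GC$. It
satisfies $d\log\det g=\Tr(dg\,g^{-1})$, and $\log\det g=\Tr\log g$ for positive $g$
(see \cite{Sim}).

\begin{lem}\label{trace}
Let $\kappa,\kappa'\in\R$ and $f\in\kappa\iota+E$. Then
$f^*(\kappa'\iota+E)\subset\kappa\kappa'+L^1(H_+)$. If $\kappa\neq0$, an operator
$Z\in L^2(H_+,H)$ belongs to $E$ if and only if $f^*Z$ is of trace class, and
$\|f^*Z\|_1+\|Z\|_2$ is an equivalent norm on $E$.
\end{lem}

\proofl{trace}
The operator $f^*Z-\kappa p_+Z=(f-\kappa\iota)^*Z$ has trace norm at most
$\|f-\kappa\iota\|_2\|Z\|_2$. Moreover $f^*\iota=(p_+f)^*\in\kappa+L^1(H_+)$. \cq

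\subsection{Frames of the restricted Grassmannian}

The component $\Gr$ is the set of closed subspaces $P\subset H$ such that
$p_+:P\to H_+$ is Fredholm of index $0$ and $p_-:P\to H_-$ is Hilbert--Schmidt. It is
a complex Hilbert manifold, whose chart at $P_0$ consists of the graphs of the
elements of $L^2(P_0,P_0^\perp)$ (see \cite[Chapter~7]{PS}). Its tangent space at $P$
is $L^2(P,P^\perp)$, with metric $\gm_{Gr}(V,W)=\Re\Tr V^*W$. Its cotangent space is
$L^2(P^\perp,P)$, by the trace pairing. Any other component of $Gr_{res}$ becomes
$\Gr$ when $H_+$ is replaced by one of its elements, so all that follows applies to
every component.

We call \emph{frame} an injective element of $\iota+E$.

\begin{lem}\label{frames}
The range of a frame belongs to $\Gr$. Every $P\in\Gr$ is the range of an isometric
frame. Two frames with the same range differ by right multiplication by a unique
element of $\GC$.
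\end{lem}

\proofl{frames}
If $w$ is a frame, then $w^*w\in1+L^1$ is injective, hence invertible. So $w$ is an
isomorphism onto a closed subspace $P$, and $p_\pm|_P=(p_\pm w)w^{-1}$ shows that
$P\in\Gr$. Conversely, given $P$, choose $F:P\to H_+$ of finite rank such that
$p_+|_P+F$ is invertible, and let $w$ be the inverse. Then $p_+w=1-Fw$, so $w$ is a
frame, and $w|w|^{-1}$ is an isometric one. Finally, if $w'$ is another frame of $P$,
then $w'=wg$ with $g=(w^*w)^{-1}w^*w'\in\GC$. \cq

\subsection{The weak hyperk\"ahler space $T\M$ and the action of $G$}\label{flat}

Fix $k\in\R^*$. Let $\M=k\iota+E$ and $T\M=\M\times E$. We write $m=(x,X)$ for a point
and $(Z,T)\in E\times E$ for a tangent vector. The flat structure is
$$
\gm\big((Z_1,T_1),(Z_2,T_2)\big)=\Re\Tr(Z_1^*Z_2+T_1^*T_2),
$$
$$
I_1(Z,T)=(iZ,-iT),\qquad I_2(Z,T)=(T,-Z),\qquad I_3(Z,T)=(iT,iZ),
$$
with $\omega_j=\gm(I_j\cdot,\cdot)$. It is preserved by the action
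$u\cdot(x,X)=(xu^{-1},Xu^{-1})$ of $G$, whose infinitesimal version is
$\alpha\cdot m=(-x\alpha,-X\alpha)$ for $\alpha\in\g$. The level set is
$$
\W=\{(x,X)\in T\M\ |\ X^*x=0,\ \ x^*x-X^*X=k^2\}.
$$
(The definition of $\M$ in \cite{Tum1} is printed with $\iota$ in place of $k\iota$.
The latter is what is used there, and is needed for $\W$ to be non-empty.)

To each $j$ we attach variables $(a,b)$ and constants $\kappa,\lambda,c$:
$$
\begin{array}{c|cc|ccc}
j & a & b & \kappa & \lambda & c\\ \hline
1 & x & X & k & 0 & k^2\\
2 & (x-iX)/\sqrt2 & (x+iX)/\sqrt2 & k/\sqrt2 & k^2/2 & 0\\
3 & (x+X)/\sqrt2 & (x-X)/\sqrt2 & k/\sqrt2 & k^2/2 & 0
\end{array}
$$
In each case $c^2+4\lambda^2=k^4$ and $c+k^2=2\kappa^2$. The pair $(a,b)$ ranges over
$(\kappa\iota+E)\times(\kappa^{-1}\lambda\iota+E)$. The change of variables is unitary,
and $I_j(\dot a,\dot b)=(i\dot a,-i\dot b)$. Thus $a$ and $b^*$ are $I_j$-holomorphic,
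and
$$
\omega_j\big((\dot a_1,\dot b_1),(\dot a_2,\dot b_2)\big)
=\Im\Tr(\dot a_1^*\dot a_2-\dot b_1^*\dot b_2).
$$
The action of $G$ extends to the $I_j$-holomorphic action
$g\cdot(a,b)=(ag^{-1},bg^*)$ of $\GC$. For $\alpha\in\g$, the function
$\mu_j^\alpha=-\frac i2\Tr\big((a^*a-b^*b)\alpha\big)$ satisfies
\begin{equation}\label{moment}
d\mu_j^\alpha=\Im\Tr\big(\alpha(a^*da-b^*db)\big)=\omega_j(\alpha\cdot m,\cdot\,),
\end{equation}
so $\mu_j$ is the moment map for $\omega_j$. Finally, for each $j$,
\begin{equation}\label{level}
\W=\{(a,b)\ |\ b^*a=\lambda,\ \ a^*a-b^*b=c\}.
\end{equation}
Indeed, for $j=3$ one has $2b^*a=(x^*x-X^*X)+(x^*X-X^*x)$ and
$a^*a-b^*b=x^*X+X^*x$, and it suffices to separate Hermitian and skew-Hermitian
parts. The case $j=2$ follows on replacing $X$ by $-iX$. Note that $a$ is injective on
$\W$, because $c>0$ or $\lambda\ne0$.

\section{The hyperk\"ahler quotient of $T\M$ by $G$}\label{quot}

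For $j=1,2,3$, define
$$
\N_j=\{(a,b)\ |\ b^*a=\lambda,\ a\text{ injective}\},\qquad
\pi_j(a,b)=(\Ran a,\,ab^*),
$$
$$
\Y_\lambda=\{(P,z)\ |\ P\in\Gr,\ \ z=\lambda\Pi_P+k^2V^*\text{ with }
V\in L^2(P,P^\perp)\}.
$$
We regard $V$ as a function on $\Y_\lambda$, and we omit the index $j$ when it is fixed.
Our goal is the following Theorem.

\begin{thm}\label{main}
The level set $\W$ is a smooth submanifold of $T\M$ and a principal $G$-bundle over
the Hilbert manifold $\W/G$. For $m\in\W$, the orthogonal of $\g\cdot m$ in $T_m\W$ is a
closed complement of $\g\cdot m$, stable under $I_1,I_2,I_3$. The structure
$(\gm^{red},I_j^{red},\omega_j^{red})$ which it induces on $\W/G$ is strong
hyperk\"ahler. For each $j$, the map $\pi_j$ induces a biholomorphism from
$(\W/G,I_j^{red})$ onto $\Y_\lambda$.
\end{thm}

We first solve the two equations in \eqref{level}, one after the other.

\subsection{The complex equation}

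\begin{prop}\label{complex}
The set $\N$ is a complex submanifold of $(T\M,I_j)$, with tangent spaces
$\Ker d(b^*a)$. The set $\Y_\lambda$ is a complex Hilbert submanifold of
$\Gr\times(\lambda p_++L^2(H))$. The map $\pi:\N\to\Y_\lambda$ is a holomorphic principal
$\GC$-bundle.
\end{prop}

\proofp{complex}
\step{The fibers.} Let $a/\kappa$ be a frame with range $P$. By Lemma~\ref{trace}, every
element of $L^2(H_+,P^\perp)$ belongs to $E$. Hence the solutions
$b\in\kappa^{-1}\lambda\iota+E$ of $b^*a=\lambda$ are exactly the operators
\begin{equation}\label{bperp}
b=\lambda a(a^*a)^{-1}+b_\perp,\qquad b_\perp\in L^2(H_+,P^\perp).
\end{equation}
For these, $ab^*=\lambda\Pi_P+ab_\perp^*$. So $b\mapsto ab^*$ is a bijection onto the fiber
of $\Y_\lambda$ over $P$, and $k^2V=b_\perp a^*$. By Lemma~\ref{frames}, it follows that
$\pi$ maps $\N$ onto $\Y_\lambda$ and that its fibers are free $\GC$-orbits.

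\step{The charts.} Let $e$ be an isometric frame with range $P_0$. On the open subset of
$T\M$ where $e^*a$ is invertible, write
\begin{equation}\label{chart}
a=\kappa\,(e+A)\,g^{-1},\qquad b^*=\kappa^{-1}g\,\big((\lambda+C-BA)e^*+B\big),
\end{equation}
with
$$
(g,A,B,C)\in\GC\times L^2(H_+,P_0^\perp)\times L^2(P_0^\perp,H_+)\times L^1(H_+).
$$
Every such quadruple gives a point of $T\M$, by Lemma~\ref{trace} and because $BA$ is of
trace class. The inverse substitution is
$$
g=\kappa(e^*a)^{-1},\quad A=(1-ee^*)a(e^*a)^{-1},\quad
B=e^*ab^*|_{P_0^\perp},\quad C=g^{-1}(b^*a)g-\lambda .
$$
So $(g,A,B,C)$ is a system of holomorphic coordinates. In it, $\N$ is given by $C=0$, and
$\GC$ acts on $\N$ by left multiplication on $g$ alone. These open sets cover $\N$, since
one may take $P_0=\Ran a$.

On $\N$, the point $(P,z)=\pi(a,b)$ is given by
\begin{equation}\label{chartY}
P=\Ran(e+A),\qquad z=(e+A)\big((\lambda-BA)e^*+B\big).
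\end{equation}
This is a holomorphic parametrization of the part of $\Y_\lambda$ lying over the chart of
$\Gr$ at $P_0$. It has a holomorphic left inverse on an open subset of
$\Gr\times(\lambda p_++L^2(H))$, since $Ae^*$ is the graph coordinate of $P$ and
$B=e^*z|_{P_0^\perp}$. Therefore $\Y_\lambda$ is a submanifold with charts $(A,B)$, and
$\pi$ reads $(g,A,B)\mapsto(A,B)$. \cqfd

\subsection{The real equation and the stable manifold}

For $n=(a,b)\in\N$, let $u=a|a|^{-1}$, which is an isometry from $H_+$ onto $P=\Ran a$.
Set
$$
D=|a|\,b^*b\,|a|,\qquad S=(1+4V^*V)^{1/2},
$$
where $S$ acts on $P$. By \eqref{bperp}, $b|a|=\lambda u+k^2Vu$. Hence
$D=\lambda^2+k^4u^*V^*Vu$, and we may define
\begin{equation}\label{gamma}
\gamma:=\frac c2+\Big(\frac{c^2}4+D\Big)^{1/2}=\frac12\,u^*(c+k^2S)\,u .
\end{equation}
Since $c^2/4+D\geq k^4/4$, the operator $\gamma$ is a smooth function of $n$ with values in
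$\kappa^2+L^1(H_+)$, and $\gamma\geq\kappa^2$.

\begin{prop}\label{real}
For $n\in\N$ and $g\in\GC$, the point $g\cdot n$ belongs to $\W$ if and only if $|g|$ equals
$$
g(n):=\big(|a|\,\gamma^{-1}|a|\big)^{1/2}\in\GC .
$$
Consequently $\N$ is the stable manifold $\GC\cdot\W$, and $q(n)=g(n)\cdot n$ is a smooth
map from $\N$ to itself which retracts it onto $\W$ and satisfies $\pi\circ q=\pi$.
\end{prop}

\proofp{real}
Put $t=|a|g^{-1}$. The second equation of \eqref{level} for $g\cdot n$ reads
$t^*t-t^{-1}Dt^{*-1}=c$. Multiplying by $t$ on the left and by $t^*$ on the right, we get
the equivalent equation
$$
y^2-cy=D,\qquad\text{where }y=tt^*=|a|\,|g|^{-2}|a| .
$$
Here $y$ is positive and invertible, and $D\geq0$. So a solution has its spectrum in
$[c,\infty)$, and $y-c/2$ must be the positive square root of $c^2/4+D$. The equation is
thus equivalent to $y=\gamma$, that is, to $|g|=g(n)$. \cqfd

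\subsection{The strong hyperk\"ahler structure of $\W/G$}

\prooft{main}
\step{The manifold structure.} Fix $j$. Composing a local section of $\pi$ with $q$, we get
a smooth section $s:\mathcal U\to\N$ with values in $\W$, over an open set
$\mathcal U\subset\Y_\lambda$. The map $(g,y)\mapsto g\cdot s(y)$ is a diffeomorphism from
$\GC\times\mathcal U$ onto $\pi^{-1}(\mathcal U)$. By Proposition~\ref{real}, it takes
$G\times\mathcal U$ onto $\W\cap\pi^{-1}(\mathcal U)$. Therefore $\W$ is a submanifold,
$\pi_j:\W\to\Y_\lambda$ is a principal $G$-bundle, and for $m\in\W$,
\begin{equation}\label{split}
T_m\N_j=T_m\W\oplus I_j(\g\cdot m).
\end{equation}
This makes $\W/G$ a Hilbert manifold diffeomorphic to $\Y_\lambda$. Its smooth structure
does not depend on $j$, being the only one for which $\W\to\W/G$ is a submersion. Each
$\mu_j$ is constant on $\W$, so \eqref{moment} gives
\begin{equation}\label{perp}
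T_m\W\ \perp\ I_j(\g\cdot m),\qquad j=1,2,3 .
\end{equation}

\step{The horizontal space.} Let $m=(x,X)\in\W$. The metric $\gm$ and the $I_j$ extend to
the Hilbert space $\mathbb V=L^2(H_+,H)\times L^2(H_+,H)$. Let $\Hm$ be the orthogonal
\emph{in $\mathbb V$} of $\g\cdot m+\sum_jI_j(\g\cdot m)$. It is a closed subspace, stable
under the $I_j$. The sum just written is spanned by the vectors $(-x\alpha,X\alpha^*)$, with
$\alpha\in L^1(H_+)$, and by their images $(X\alpha^*,x\alpha)$ under $I_2$. Hence
\begin{equation}\label{hor}
\Hm=\{(Z,T)\in\mathbb V\ |\ x^*Z=T^*X,\ \ x^*T=-Z^*X\}.
\end{equation}
The right-hand sides of these two equations are products of two Hilbert--Schmidt operators.
By Lemma~\ref{trace}, it follows that $\Hm\subset E\times E$, and that the norms of
$\mathbb V$ and of $E\times E$ are equivalent on $\Hm$.

Let us deduce that
\begin{equation}\label{dec}
T_m\W=\g\cdot m\oplus\Hm .
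\end{equation}
The second equation in \eqref{hor} says that $\Hm\subset\Ker d(X^*x)=T_m\N_1$. As $\Hm$ is
orthogonal to $I_1(\g\cdot m)$, relations \eqref{split} and \eqref{perp} give
$\Hm\subset T_m\W$.

Conversely, let $v\in T_m\W$. Since $x^*x\geq k^2$, the closure of $\g\cdot m$ in $\mathbb V$
consists of the vectors $\alpha\cdot m$ with $\alpha$ skew-Hermitian and Hilbert--Schmidt.
Let $\alpha\cdot m$ be the orthogonal projection of $v$ on this closure. Then
$v-\alpha\cdot m$ is orthogonal to $\g\cdot m$. It lies in the closure of $T_m\W$, so by
\eqref{perp} it is also orthogonal to each $I_j(\g\cdot m)$. Hence
$v-\alpha\cdot m\in\Hm\subset E\times E$, and so $x\alpha\in E$. By Lemma~\ref{trace},
$x^*x\alpha$ is of trace class, so that $\alpha\in\g$. This proves \eqref{dec}.

\step{The reduced structure.} By \eqref{dec}, the differential of the quotient map is a
continuous bijection, hence an isomorphism, from the Hilbert space $\Hm$ onto
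$T_{[m]}(\W/G)$. It carries $\gm$ and the $I_j$ to a scalar product $\gm^{red}$ which defines
the topology, and to orthogonal complex structures $I_j^{red}$ with
$I_1^{red}I_2^{red}=I_3^{red}$. By $G$-invariance, these do not depend on the choice of $m$
in its orbit.

The map $\pi_j$ is $I_j$-holomorphic on $\N_j$, and $\Hm$ is an $I_j$-stable subspace of
$T_m\N_j$. So $I_j^{red}$ is the complex structure of $\Y_\lambda$. In particular it is smooth
and has holomorphic charts. By \eqref{perp}, the restriction of $\omega_j$ to $\W$ vanishes
as soon as one argument is tangent to an orbit. It is therefore the pull-back of
$\omega_j^{red}=\gm^{red}(I_j^{red}\cdot,\cdot)$. Locally $\omega_j^{red}=s^*\omega_j$, so this
form is smooth and closed. Finally, $\gm^{red}=\omega_j^{red}(\cdot,I_j^{red}\cdot)$ is
smooth. \cqfdt

\subsection{K\"ahler potentials on the quotient}

For a real function $F$ we set $d^cF=-dF\circ I_j$, so that $dd^c=2i\partial\bar\partial$. Let
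$$
K=\tfrac14\Tr(x^*x+X^*X-k^2)=\tfrac14\Tr(a^*a+b^*b-k^2).
$$

\begin{thm}\label{pot}
For every $k\in\R^*$ and every $j$, one has $\pi_j^*\omega_j^{red}=dd^cK_j$ on $\N_j$, where
$K_j(n)=K(q(n))+\frac c2\log\det g(n)$. The two terms are given by
\begin{equation}\label{Kq}
K\circ q=\frac{k^2}4\Tr(S-1),\qquad
2\log\det g(n)=\log\det\frac{a^*a}{\kappa^2}-\Tr\log\frac{c+k^2S}{c+k^2}.
\end{equation}
\end{thm}

\prooft{pot}
The complex-valued $1$-form $\vartheta=\frac14\Tr(a^*da+db^*\,b)$ on $T\M$ is well defined by
Lemma~\ref{trace}. It satisfies $2\Re\vartheta=dK$ and $d(2\Im\vartheta)=\omega_j$. On $\N$,
write $g=g(n)$, $\beta=dg\,g^{-1}$ and $q=(a_0,b_0)=(ag^{-1},bg)$. Then
$$
da_0=da\,g^{-1}-a_0\beta,\qquad db_0^*=g\,db^*+\beta\,b_0^* .
$$
Since $a_0^*a_0-b_0^*b_0=c$ and $\Tr\beta=d\log\det g$, we obtain
$$
\sigma:=q^*\vartheta+\frac c4\,d\log\det g
=\frac14\Tr\big(a_0^*\,da\,g^{-1}+g\,db^*\,b_0\big).
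$$
The right-hand side shows that $\sigma\circ I_j=i\sigma$, because $a$ and $b^*$ are
holomorphic. As $\log\det g$ is real, the definition of $\sigma$ shows that
$2\Re\sigma=dK_j$ and $\Im\sigma=q^*\Im\vartheta$. Hence $d^cK_j=2\Im\sigma=q^*(2\Im\vartheta)$,
and
$$
dd^cK_j=q^*\omega_j=\pi_j^*\omega_j^{red}.
$$

With $t=|a|g^{-1}$, the operator $a_0^*a_0=t^*t$ is conjugate to $tt^*=\gamma$. Therefore
$K\circ q=\frac14\Tr(2\gamma-c-k^2)$. Moreover
$\det g^2=\det(a^*a/\kappa^2)/\det(\gamma/\kappa^2)$. Substituting \eqref{gamma} and
$2\kappa^2=c+k^2$ gives \eqref{Kq}. \cqfdt

Let $\hat K_3$ be the smooth function on $\W/G$ induced by $K|_{\W}$. For $j=3$ we have $c=0$,
so $K_3=\hat K_3\circ\pi_3$. Since $\pi_3$ is a holomorphic submersion,
\begin{equation}\label{K3}
\omega_3^{red}=dd^{c}\hat K_3,\qquad
\hat K_3=\frac{k^2}4\Tr\big((1+4V^*V)^{1/2}-1\big).
\end{equation}
Each of the three retractions $q$ is the identity on $\W$. So, by \eqref{Kq}, the last formula
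holds with the operator $V$ attached to \emph{any} of the three values of $j$.

\section{The quotient as the cotangent bundle of the restricted Grassmannian}\label{scot}

\subsection{Identification of $\W/G$ with $T'\Gr$}

\begin{thm}\label{cot}
The stable manifold for $I_1$ is $\N_1=\{(x,X)\ |\ X^*x=0,\ x\text{ injective}\}$. The map
$$
\Psi:\N_1\to T'\Gr,\qquad\Psi(x,X)=\big(\Ran x,\,k^{-2}xX^*\big),
$$
is a surjective holomorphic submersion whose fibers are the $\GC$-orbits. It induces
biholomorphisms $(\W/G,I_1^{red})\simeq\N_1/\GC\simeq T'\Gr$. Thus $T'\Gr$ carries a family of
strong hyperk\"ahler structures indexed by $k$. The metric induced on the zero section is
$k^2\gm_{Gr}$.
\end{thm}

\prooft{cot}
As a set, $\Y_0$ is $T'\Gr$, and $\Psi$ is $\pi_1$ followed by the dilation of the fibers by
$k^{-2}$. In view of Section~\ref{quot}, it remains to compare the complex structures and to
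compute the metric on the zero section.

In the chart \eqref{chartY}, a variation $\dot A$ is the tangent vector $W\in L^2(P,P^\perp)$
defined by $W(e+A)=(1-\Pi_P)\dot A$. Since $z$ vanishes on $P$, one has
$zW(e+A)=z\dot A=(e+A)B\dot A$. Hence $\Tr(zW)=\Tr(B\dot A)$, which means that $(A,B)$ is the
cotangent chart associated with the graph chart $A$.

The zero section is $\{(x,0)\ |\ x^*x=k^2\}/G$, the K\"ahler quotient of $\M$. By \eqref{hor},
its tangent vectors have horizontal lifts $(Z,0)$ with $x^*Z=0$. Such a lift projects to
$Zx^{-1}\in L^2(P,P^\perp)$, whose norm is $\|Z\|_2/|k|$. \cqfdt

\begin{rem}{\rm
One has $\omega_2+i\omega_3=d\Tr(X^*dx)$, and \eqref{chart} gives $\Tr(X^*dx)=\Tr(B\,dA)$ on
$\N_1$. So $\Psi$ takes $\omega_2^{red}+i\omega_3^{red}$ to $k^2$ times the differential of the
Liouville form.}
\end{rem}

\subsection{The K\"ahler potentials as functions of the curvature}

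With the sign convention of \cite{Tum1}, the curvature of $\Gr$ is (see \cite{SpWu})
$$
R_{V,W}U=WV^*U-UW^*V+UV^*W-VW^*U .
$$
Hence $\mathcal R_V:=iR_{iV,V}$ is the bounded positive operator $U\mapsto2(VV^*U+UV^*V)$ of
$L^2(P,P^\perp)$. Define two continuous functions on $[0,\infty)$ by
$$
f(r)=\frac1r\Big(\sqrt{1+r}-1-\log\frac{1+\sqrt{1+r}}2\Big),\qquad
h(r)=\frac1r\big(\sqrt{1+r}-1\big).
$$

\begin{thm}\label{curv}
Let $k\in\R^*$, and write $\Psi(x,X)=(P,V^*)$ and $S=(1+4V^*V)^{1/2}$. Then
$\Psi^*\omega_1^{red}=dd^cK_1$ on $\N_1$, with
\begin{align*}
K_1&=\frac{k^2}4\log\det\frac{x^*x}{k^2}+\frac{k^2}4\Tr\Big(S-1-\log\frac{1+S}2\Big)\\
&=\frac{k^2}4\log\det\frac{x^*x}{k^2}+k^2\,\gm_{Gr}\big(f(\mathcal R_V)V,V\big).
\end{align*}
The form $\omega_3^{red}$ has the global potential
$$
\hat K_3(P,V^*)=\frac{k^2}4\Tr(S-1)=k^2\,\gm_{Gr}\big(h(\mathcal R_V)V,V\big).
$$
\end{thm}

\prooft{curv}
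The expressions in terms of $S$ are Theorem~\ref{pot} and \eqref{K3} for $j=1$. By induction,
$\mathcal R_V^{\,p}V=V(4V^*V)^p$ for every $p\geq0$. Therefore
$$
\gm_{Gr}\big(\varphi(\mathcal R_V)V,V\big)=\tfrac14\Tr\big(4V^*V\,\varphi(4V^*V)\big)
$$
for every real polynomial $\varphi$, and then for every continuous $\varphi$ by uniform
approximation on compact intervals. Take $\varphi=f$ and $\varphi=h$. \cqfdt

\section{The quotient as the complexification of the restricted Grassmannian}\label{sorb}

\subsection{Identification of $\W/G$ with $\OC$}

Let $GL_2(H)$ be the group of invertible elements of $1+L^2(H)$. The complexified orbit is the
complex homogeneous space
$$
\OC=\{ik^2\,\tau p_+\tau^{-1}\ |\ \tau\in GL_2(H)\}
\simeq GL_2(H)/\big(GL_2(H_+)\times GL_2(H_-)\big).
$$

\begin{thm}\label{orb}
The stable manifold for $I_3$ is $\N_3=\{(x,X)\ |\ x^*x-X^*X=k^2,\ X^*x=x^*X\}$. The map
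$$
\psi:\N_3\to\OC,\qquad\psi(x,X)=i(x+X)(x^*-X^*),
$$
is a surjective holomorphic submersion whose fibers are the $\GC$-orbits. It induces
biholomorphisms $(\W/G,I_3^{red})\simeq\N_3/\GC\simeq\OC$. In particular, $\OC$ and $T'\Gr$ are
isomorphic strong hyperk\"ahler manifolds.
\end{thm}

\prooft{orb}
Here $\lambda=k^2/2$ and $\psi=2i\,ab^*$. By Section~\ref{quot}, it suffices to show that
$(P,z)\mapsto2iz$ is a biholomorphism from $\Y_\lambda$ onto $\OC$. The points of $\Y_\lambda$
are the pairs $(P,\lambda\varepsilon)$, where $\varepsilon\in p_++L^2(H)$ is an idempotent with
range $P\in\Gr$. The group $GL_2(H)$ acts holomorphically on $\Y_\lambda$ by
$(\tau P,\tau z\tau^{-1})$. The stabilizer of $(H_+,\lambda p_+)$ is
$GL_2(H_+)\times GL_2(H_-)$.

\step{The action is transitive.} Let $e$ be a frame of $P$. The operator
$e\iota^*+(1-\varepsilon)p_-$ belongs to $1+L^2(H)$, so it is Fredholm of index $0$. It maps
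$H_+$ isomorphically onto $P$, and $H_-$ into $Q=\Ker\varepsilon$. As $H=P\oplus Q$, its
restriction $H_-\to Q$ has index $0$. Adding a suitable finite rank map $H_-\to Q$, we get
$\tau\in GL_2(H)$ with $\tau p_+\tau^{-1}=\varepsilon$.

\step{The complex structures agree.} In the chart \eqref{chartY} with $e=\iota$, the
differential of the orbit map at the identity is
$\xi\mapsto(p_-\xi p_+,-\lambda\,p_+\xi p_-)$. It is an isomorphism on the off-diagonal
operators, which form a complement of the Lie algebra of the stabilizer. By homogeneity, the
holomorphic bijection $\OC\to\Y_\lambda$ is a biholomorphism. \cqfdt

\begin{rem}{\rm
Taking range and kernel identifies $\OC$ with the manifold of pairs $(P,Q)$ such that
$P,Q^\perp\in\Gr$ and $P\cap Q=\{0\}$. Indeed $P=\Ran a$ and $Q^\perp=\Ran b$, where $a/\kappa$
and $b/\kappa$ are frames. Conversely, let $w$ and $w'$ be frames of $P$ and $Q^\perp$, which can
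locally be chosen smoothly. Then $w'^*w\in1+L^1$ is injective, hence invertible, and
$\varepsilon=w(w'^*w)^{-1}w'^*$.}
\end{rem}

\subsection{The K\"ahler potential as a function of the characteristic angles}

\begin{thm}\label{angles}
For $(P,Q)\in\OC$, the space $Q^\perp$ is the graph of an operator
$\Lambda\in L^2(P,P^\perp)$. Define the characteristic angles $\theta_l\in[0,\pi/2)$ by letting
$\tan^2\theta_l$ be the eigenvalues of $\Lambda^*\Lambda$, counted with multiplicity. Then
$\omega_3^{red}=dd^c\hat K_3$ on $\OC$, with
$$
\hat K_3(P,Q)=\frac{k^2}4\Tr\big((1+\Lambda^*\Lambda)^{1/2}-1\big)
=\frac{k^2}4\sum_l\Big(\frac1{\cos\theta_l}-1\Big).
$$
Its pull-back to $\N_3$ is
$$
K_3(x,X)=\frac14\Tr\Big(\big(|x+X|\,|x-X|^2\,|x+X|\big)^{1/2}-k^2\Big).
$$
\end{thm}

\prooft{angles}
One has $\varepsilon=z/\lambda=\Pi_P+2V^*$. So $Q^\perp=\Ran\varepsilon^*$ is the graph of
$\Lambda=2V$, and the formula for $\hat K_3$ is \eqref{K3} for $j=3$. The formula for $K_3$ is
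the identity $K\circ q=\frac14\Tr(2\gamma-k^2)$ with $\gamma=D^{1/2}$. \cqfdt

\begin{rem}{\rm
All potentials are normalized here by $\omega=dd^cK$. This accounts for a few constants which
differ from those printed in \cite{Tum1}. There is no factor $i$ in front of
$\Psi^*\omega_1^{red}$ (Theorem~4.7 there), the curvature expression of $\hat K_3$ carries a
factor $k^2$ (Theorem~5.6), and the constant in the formula with angles is $k^2/4$
(Theorem~5.8). The expression of $K_3$ in Proposition~5.5 there is computed as if $a^*a$ and
$b^*b$ commuted, which they do at the points where it is applied. The last formula of
Theorem~\ref{angles} holds on all of $\N_3$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bie} R.\,Bielawski, {\it Curvature of hyperk\"ahler quotients},
arXiv:math/0702889 (\textbf{2007}).

\bibitem{BG1} O.\,Biquard, P.\,Gauduchon, {\it Hyperk\"ahler metrics on cotangent bundles of
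Hermitian symmetric spaces}, in Geometry and Physics, Lecture Notes in Pure and Appl. Math.
\textbf{184}, Marcel Dekker (\textbf{1996}), 287--298.

\bibitem{BG3} O.\,Biquard, P.\,Gauduchon, {\it G\'eom\'etrie hyperk\"ahl\'erienne des espaces
hermitiens sym\'etriques complexifi\'es}, S\'eminaire de th\'eorie spectrale et g\'eom\'etrie
(Grenoble) \textbf{16} (\textbf{1998}), 127--173.

\bibitem{Cal} E.\,Calabi, {\it M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes},
Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (\textbf{1979}), 269--294.

\bibitem{EFGNO} M.\,Eto, T.\,Fujimori, S.\,B.\,Gudnason, M.\,Nitta, K.\,Ohashi, {\it SO and USp
K\"ahler and hyper-K\"ahler quotients and lumps}, arXiv:0809.2014 (\textbf{2008}).

\bibitem{Has} T.\,Hashimoto, {\it A twisted moment map and its equivariance},
arXiv:1102.1494 (\textbf{2011}).

\bibitem{HKLR} N.\,J.\,Hitchin, A.\,Karlhede, U.\,Lindstr\"om, M.\,Ro\v{c}ek, {\it Hyperk\"ahler
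metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (\textbf{1987}), 535--589.

\bibitem{Lac1} J.\,Lackman, {\it A simple description of the hyperk\"ahler structure of the
cotangent bundle of projective space via quantization}, arXiv:2503.10570 (\textbf{2025}).

\bibitem{Lac2} J.\,Lackman, {\it Isometric embeddings of hyperk\"ahler $T^*\mathbb{CP}^n$},
arXiv:2611.02089 (\textbf{2026}).

\bibitem{LR} U.\,Lindstr\"om, M.\,Ro\v{c}ek, {\it Scalar tensor duality and $N=1,2$ non-linear
$\sigma$-models}, Nuclear Phys. B \textbf{222} (\textbf{1983}), 285--308.

\bibitem{PS} A.\,Pressley, G.\,Segal, {\it Loop Groups}, Clarendon Press, Oxford
(\textbf{1988}).

\bibitem{Sim} B.\,Simon, {\it Trace ideals and their applications}, Cambridge University Press
(\textbf{1979}).

\bibitem{SpWu} M.\,Spera, T.\,Wurzbacher, {\it Differential geometry of Grassmannian embeddings
of based loop groups}, Differential Geom. Appl. \textbf{13} (\textbf{2000}), 43--75.

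\bibitem{Tum1} A.\,B.\,Tumpach, {\it Hyperk\"ahler structures and infinite-dimensional
Grassmannians}, J. Funct. Anal. \textbf{243} (\textbf{2007}), 158--206. Statements are numbered
here as in arXiv:math-ph/0511056.

\bibitem{Tum3} A.\,B.\,Tumpach, {\it Infinite-dimensional hyperk\"ahler manifolds associated with
Hermitian-symmetric affine coadjoint orbits}, Ann. Inst. Fourier \textbf{59} (\textbf{2009}),
167--197; arXiv:math-ph/0605032.

\end{thebibliography}

\end{document}
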